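# A short proof of existence and uniqueness for the 1-Laplacian with a total variation term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latorre and Segura de León proved that the Dirichlet problem for $-\operatorname{div}(Du/|Du|)+|Du|=f$ has a unique nonnegative solution for every nonnegative $f\in L^{N,\infty}$. We give a short proof, valid for all nonnegative $f\in L^1$, that uses only the direct method and textbook facts about Sobolev and $BV$ functions. One test function excludes jumps, identifies the vector field and gives the boundary condition. Uniqueness follows by testing each of two equations once and subtracting.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded open set with Lipschitz boundary, and let $0\le f\in L^1(\Omega)$. We consider

$$-\operatorname{div}\frac{Du}{|Du|}+|Du|=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}$$

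Write $T_k s=\max\{-k,\min\{s,k\}\}$, and let $\phi^*$ be the precise representative of $\phi\in BV(\Omega)$. For a bounded field $z$ whose divergence is a finite measure, Anzellotti's pairing [An] is the distribution

$$(z,D\phi):=\operatorname{div}(\phi z)-\phi^*\operatorname{div}z.$$

It is defined when $\phi^*$ is $|\operatorname{div}z|$-integrable.

**Definition.** A *solution* of (1) is a function $u\in BV(\Omega)$ with $D^ju=0$ and zero trace, for which there is $z\in L^\infty(\Omega;\mathbb R^N)$ with $|z|\le1$ and

$$\operatorname{div}z=|Du|-f, \tag{2}$$

$$(z,DT_ku)=|DT_ku|\quad\text{for all }k>0. \tag{3}$$

**Theorem.**

**(a)** *For every $0\le f\in L^1(\Omega)$, problem (1) has exactly one solution that is bounded below. This solution is nonnegative.*

**(b)** *If $u_1,u_2$ are these solutions for data $f_1,f_2$, then*

$$\int_\Omega\big|D\big[(e^{-u_2}-e^{-u_1})_+^3\big]\big|\le4\int_\Omega(f_1-f_2)_+ .$$

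*In particular, $f_1\le f_2$ implies $u_1\le u_2$.*

**(c)** *If $f\in L^{N,\infty}(\Omega)$, then (a) also holds with (3) replaced by $(z,Du)=|Du|$.*

Part (c) is the main theorem of Latorre and Segura de León [LS1, Theorem 4.3]. Their existence and uniqueness theorems for gradient terms $g(u)|Du|$ are deduced in Section 6.

**The lower bound is necessary.** It is tacit in [LS1], but uniqueness is false without it. On the unit ball with $f=0$, one solution is $u=0$. Another is $u=(N-1)\log|x|\in W_0^{1,1}$ with $z=x/|x|$, since

$$\operatorname{div}z=(z,Du)=|Du|=(N-1)/|x|.$$

### Previous proofs

For $f=0$, the equation is the level set formulation of inverse mean curvature flow [HI]. Mazón and Segura de León [MS] proved existence and uniqueness of bounded solutions of (1) for $f\in L^q$, $q>N$.

The proof in [LS1] starts from that theorem and performs a further approximation. It extends Anzellotti's theory and Green's formula to unbounded functions. It excludes jumps by means of one-sided normal traces of divergence-measure fields, following [GMP], and treats the boundary by a separate energy argument. For uniqueness it refers to [MS].

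The sequel [LS2] extends this existence proof to $L^1$ data and proves the comparison principle. Its comparison argument is the simplest earlier one that I know for (1). It takes several steps, uses two different forms of each equation, and rests on a slicing formula and a chain rule for pairings.

More general lower order terms are treated in [BOP, B], again within the theory of divergence-measure fields. For $f=0$ and bounded solutions, Chen and Lien [CL] recently obtained quantitative comparison estimates. They combine the test functions of [MS] with the rescaling of [HI], and also use that theory.

### What is new

Existence, uniqueness and comparison are known from [LS1, LS2]. The contribution here is the proof, which uses no result from the papers above. It needs no $L^\infty$ estimate, no existence theory for equations with natural growth, no normal traces of vector fields and no slicing of pairings. It has two new ingredients.

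1. Put $w=e^{-u}$. Testing with $1-w^2$ gives a single inequality, (11), which implies the absence of jumps, the boundary condition, (2) and (3).
2. Put $a=e^{-u_1}$ and $b=e^{-u_2}$. Testing the two equations with $(b-a)_+(3a+b)$ and $(b-a)_+(a+3b)$ produces a perfect square. This gives uniqueness, and also the estimate in (b), which I have not seen elsewhere.

The logarithmic substitution in Section 3 is Moser's [Mo]. The integrating factor $e^{-u}$ and the use of $(b-a)_+$ come from [MS, LS2]. The lemma in Section 2 is a form of the Chen–Frid product rule [CF], proved here in full; see [CD] for finer results.

## 2. Preliminaries

Fix a standard radial mollifier $\rho_\varepsilon$. Besides compactness, lower semicontinuity, the coarea formula and the isoperimetric inequality, we use the following facts about $u\in BV(\Omega)$, all from [AFP, Chapter 3].

* **Precise representative.** The measure $|Du|$ vanishes on $\mathcal H^{N-1}$-null sets. At $\mathcal H^{N-1}$-a.e. point of $\Omega$, $u^*$ is finite and $\rho_\varepsilon*u\to u^*$. On the jump set $J_u$ we have $u^*=(u^++u^-)/2$.
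* **Chain rule.** If $F$ is Lipschitz, then $|DF(u)|\le\operatorname{Lip}(F)|Du|$, and $|DF(u)|=|F(u^+)-F(u^-)|\,\mathcal H^{N-1}$ on $J_u$. Suppose that $u$ has *no jumps*, that is, $D^ju=0$. Then $F(u)$ has none, $Du$ vanishes on $\{u^*\in Z\}$ for each Lebesgue null set $Z\subset\mathbb R$, and $DF(u)=F'(u^*)Du$. Bounded functions without jumps obey the Leibniz rule. For functions without jumps we omit the star.
* **Traces.** At $\mathcal H^{N-1}$-a.e. point of $\partial\Omega$, the trace, also written $u$, is the approximate limit of $u$ from inside. Hence traces commute with Lipschitz maps, and $\rho_\varepsilon*(u1_\Omega)\to u/2$ at $\mathcal H^{N-1}$-a.e. point of $\partial\Omega$. The zero extension $u1_\Omega$ has variation measure $|Du|+|u|\,\mathcal H^{N-1}\llcorner\partial\Omega$.

Integrals over $\partial\Omega$ are taken with respect to $\mathcal H^{N-1}$. Unmarked integrals are over $\Omega$.

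Put $\chi_\varepsilon=\rho_\varepsilon*1_\Omega$. Then $\chi_\varepsilon\to1$ in $\Omega$, and $\chi_\varepsilon\to\frac12$ a.e. on $\partial\Omega$. Since $|\nabla\chi_\varepsilon|\le\rho_\varepsilon*(\mathcal H^{N-1}\llcorner\partial\Omega)$, every bounded $\phi\in BV(\Omega)$ satisfies

$$\int|\phi||\nabla\chi_\varepsilon|\le\int_{\partial\Omega}\rho_\varepsilon*(|\phi|1_\Omega)\longrightarrow\frac12\int_{\partial\Omega}|\phi|. \tag{4}$$

The following lemma turns pairings into ordinary scalar products.

**Lemma.** *Let $\xi$ be a vector field with $|\xi|\le m$ a.e., where $m\in BV(\Omega)\cap L^\infty(\Omega)$. Suppose that $\operatorname{div}\xi$ and $\mu\ge0$ are finite measures on $\Omega$ that vanish on $\mathcal H^{N-1}$-null sets. Then there is a Borel field $\bar\xi$, with $|\bar\xi|\le m^*$ $\mu$-a.e., such that*

$$\operatorname{div}(\phi\xi)=\phi^*\operatorname{div}\xi+\bar\xi\cdot D\phi \tag{5}$$

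*for all bounded $\phi\in BV(\Omega)$ with $|D\phi|\ll\mu$. If $\phi$ has zero trace, the right side of (5) has integral zero over $\Omega$.*

*Proof.* Extend $\xi$ and $m$ by zero and let $\xi_\varepsilon=\rho_\varepsilon*\xi$. Then $|\xi_\varepsilon|\le\rho_\varepsilon*m\to m^*$, boundedly and $\mu$-a.e. So along a sequence, $\xi_\varepsilon$ converges weakly-$*$ in $L^\infty(\mu)$ to a field $\bar\xi$ with $|\bar\xi|\le m^*$. For $\eta\in C_c^\infty(\Omega)$ and small $\varepsilon$, integration by parts gives

$$-\int\phi\,\xi_\varepsilon\cdot\nabla\eta=\int\rho_\varepsilon*(\eta\phi)\,d(\operatorname{div}\xi)+\int\eta\,\xi_\varepsilon\cdot D\phi.$$

Letting $\varepsilon\to0$ proves (5).

By the exterior cone condition, there is $\theta<1$ such that $\chi_\varepsilon\le\theta$ on $\partial\Omega$ for all small $\varepsilon$. Choose a smooth $\gamma$ that vanishes near $[0,\theta]$ and has $\gamma(1)=1$. On $\Omega$, the functions $\gamma(\chi_\varepsilon)$ have compact support and tend boundedly to $1$. Test (5) with them. If $\phi$ has zero trace, the left side tends to zero by (4). ∎

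Suppose now that $u$ has no jumps and satisfies (2) with $|z|\le1$. Apply the Lemma to $z$, with $m=1$ and any admissible $\mu\ge|Du|$. We obtain $|\bar z|\le1$ and

$$\int\bar z\cdot D\phi+\int\phi^*|Du|=\int f\phi \tag{6}$$

for all bounded $\phi\in BV(\Omega)$ with zero trace and $|D\phi|\ll\mu$. Moreover, $(z,DT_ku)=1_{\{|u|<k\}}\,\bar z\cdot Du$. Hence (3) is equivalent to

$$\bar z\cdot Du=|Du|. \tag{7}$$

## 3. Existence

### Step 1. A convex problem

For $1<p<2$, minimize

$$\int (p-1)^{p-1}|\nabla v|^p+f|v|^p\qquad\text{over }v\in1+W_0^{1,p}(\Omega).$$

The functional is finite at $v=1$, and a minimizer exists by the direct method and Fatou's lemma. Replacing it by $\min\{|v|,1\}$, we may assume $0\le v\le1$. The Euler–Lagrange equation is

$$(p-1)^{p-1}\int|\nabla v|^{p-2}\nabla v\cdot\nabla\phi+\int fv^{p-1}\phi=0,\qquad\phi\in W_0^{1,p}\cap L^\infty .$$

For $\delta>0$, the choice $\phi=(v+\delta)^{1-p}-(1+\delta)^{1-p}$ gives

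$$\int\Big|\nabla\Big((p-1)\log\frac{1+\delta}{v+\delta}\Big)\Big|^p=\int fv^{p-1}\phi\le\|f\|_1 .$$

Let $\delta\downarrow0$. By Poincaré's inequality and monotone convergence, $u_p:=-(p-1)\log v$ is a nonnegative element of $W_0^{1,p}(\Omega)$. Put $w_p=e^{-u_p}=v^{p-1}$ and $z_p=|\nabla u_p|^{p-2}\nabla u_p$. With $p'=p/(p-1)$, the estimate and the equation become

$$\int|z_p|^{p'}=\int|\nabla u_p|^p\le\|f\|_1, \tag{8}$$

$$\int w_pz_p\cdot\nabla\phi=\int fw_p\phi,\qquad\phi\in W_0^{1,p}\cap L^\infty. \tag{9}$$

### Step 2. The limit $p\to1$

By (8), along a sequence $p\to1$ we have $u_p\to u$ in $L^1$ and a.e., with $0\le u\in BV(\Omega)$, and $z_p\rightharpoonup z$ in $L^2$. For measurable $E\subset\Omega$, Hölder's inequality gives

$$\int_E|z|\le\liminf_{p\to1}\|f\|_1^{1/p'}|E|^{1/p}\le|E|.$$

So $|z|\le1$. Put $w=e^{-u}$ and $\sigma=wz$. Since $w_p\to w$ boundedly a.e., (9) yields

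$$\operatorname{div}\sigma=-fw,\qquad|\sigma|\le w. \tag{10}$$

Now let $0\le\eta\in C^\infty(\mathbb R^N)$, not necessarily zero on $\partial\Omega$. Taking $\phi=\eta(1-w_p^2)$ in (9) gives

$$2\int\eta\,w_p^3|\nabla u_p|^p=\int(1-w_p^2)\,w_p\,(f\eta-z_p\cdot\nabla\eta).$$

On the left, use $t^p\ge t-(p-1)$ for $t\ge0$, and $w_p^3|\nabla u_p|=\frac13|\nabla(1-w_p^3)|$. Lower semicontinuity, applied in $\mathbb R^N$ to the zero extensions of $1-w_p^3$, then gives

$$\boxed{\ \frac23\int\eta\,|D(w^3)|+\frac23\int_{\partial\Omega}\eta\,(1-w^3)\le\int(1-w^2)(fw\eta-\sigma\cdot\nabla\eta).\ } \tag{11}$$

The rest of the existence proof uses only (10) and (11).

### Step 3. The boundary condition

Take $\eta=1-\chi_\varepsilon$ in (11), drop the first term, and let $\varepsilon\to0$. By $|\sigma|\le w$ and (4),

$$\frac13\int_{\partial\Omega}(1-w^3)\le\frac12\int_{\partial\Omega}w(1-w^2).$$

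This is the same as $\int_{\partial\Omega}(1-w)^2(2+w)\le0$. So $w$ has trace $1$, and $u$ has trace $0$.

### Step 4. No jumps

Apply the Lemma with $\xi=\sigma$, $m=w$ and $\mu=|Du|$. For $\eta\in C_c^\infty(\Omega)$, formula (5) with $\phi=1-w^2$ shows that the right side of (11) equals $-\int\eta\,\bar\sigma\cdot D(w^2)$. Hence, as measures in $\Omega$,

$$\tfrac23|D(w^3)|\le-\bar\sigma\cdot D(w^2)\le w^*|D(w^2)|. \tag{12}$$

On $J_u$, let $\alpha>\beta$ be the two one-sided values of $w$. Restricting (12) to $J_u$ gives, $\mathcal H^{N-1}$-a.e. there,

$$0\ge\frac23(\alpha^3-\beta^3)-\frac{\alpha+\beta}2(\alpha^2-\beta^2)=\frac{(\alpha-\beta)^3}6 .$$

Therefore $\mathcal H^{N-1}(J_u)=0$, that is, $D^ju=0$.

### Step 5. The equation

By the chain rule, (12) now reads

$$2w^3|Du|\le2w^2\,\bar\sigma\cdot Du\le2w^3|Du|.$$

Since $w>0$ $|Du|$-a.e., we get $\bar\sigma\cdot Du=w|Du|$. Then (5), with $\xi=\sigma$ and $\phi=e^{T_ku}$, gives

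$$\operatorname{div}\big(e^{T_ku-u}z\big)=-fe^{T_ku-u}+1_{\{u<k\}}|Du|.$$

Letting $k\to\infty$ proves (2).

We may therefore apply the Lemma to $z$. With $\phi=w$, it gives

$$-fw=\operatorname{div}(wz)=w(|Du|-f)-w\,\bar z\cdot Du.$$

This is (7), so (3) holds. Thus $u$ is a nonnegative solution. ∎

## 4. Uniqueness and comparison

Let $u_1,u_2$ be solutions that are bounded below, with fields $z_1,z_2$ and data $f_1,f_2\ge0$. We use (6) and (7) with $\mu=|Du_1|+|Du_2|$. Put

$$a=e^{-u_1},\quad b=e^{-u_2},\quad h=(b-a)_+,\qquad\phi=h\,(3a+b),\quad\psi=h\,(a+3b).$$

The functions $\phi$ and $\psi$ are bounded, have no jumps, have zero trace, and satisfy $0\le\phi\le\psi$. They and their derivatives vanish outside $A=\{b>a\}$. On $A$,

$$\begin{aligned}
\phi&=b^2+2ab-3a^2,& D\phi&=(6a^2-2ab)\,Du_1-2b(a+b)\,Du_2,\\
\psi&=3b^2-2ab-a^2,& D\psi&=2a(a+b)\,Du_1-(6b^2-2ab)\,Du_2 .
\end{aligned}$$

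Test the first equation with $\phi$ and the second with $\psi$. Since $\bar z_i\cdot Du_i=|Du_i|$ and $\bar z_i\cdot Du_j\le|Du_j|$, we get

$$\begin{aligned}
\int f_1\phi&\ge\int_A(3a^2+b^2)\,|Du_1|-\int_A2b(a+b)\,|Du_2|,\\
\int f_2\psi&\le\int_A2a(a+b)\,|Du_1|-\int_A(a^2+3b^2)\,|Du_2|.
\end{aligned}$$

On subtracting, both coefficients become $(b-a)^2$:

$$\int h^2\,d\mu\le\int(f_1\phi-f_2\psi)\le\int(f_1-f_2)_+\,\phi .$$

Let $M$ be a constant with $a,b\le M$. Then $|D(h^3)|\le3Mh^2\mu$ and $\phi\le\frac43b^2\le\frac43M^2$. Hence

$$\int|D(h^3)|\le4M^3\int(f_1-f_2)_+ .$$

If $f_1\le f_2$, then $h^3$ has zero derivative and zero trace. So $h=0$, that is, $u_1\le u_2$. This proves uniqueness and completes (a). For nonnegative solutions we may take $M=1$, which gives (b). ∎

## 5. Data in $L^{N,\infty}$: proof of (c)

Let $f\in L^{N,\infty}(\Omega)$, so that $\int_Ef\le C_0|E|^{1-1/N}$ for all measurable $E\subset\Omega$. For $0\le\phi\in BV(\Omega)$ with zero trace, the isoperimetric inequality and the coarea formula give

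$$\int f\phi=\int_0^\infty\!\!\int_{\{\phi>t\}}f\,dx\,dt\le C\int|D\phi|.$$

Suppose that $u$ has no jumps and satisfies (2) with $|z|\le1$. Let $\phi\in BV(\Omega)$ be bounded below, with no jumps, zero trace and $|D\phi|\ll|Du|$. Testing (6) with $T_k\phi_+$ and letting $k\to\infty$ gives

$$\int\phi_+|Du|\le(C+1)\int|D\phi|.$$

Thus $\phi$ is $|\operatorname{div}z|$-integrable. We can therefore let $k\to\infty$ in (5) for $T_k\phi$, and obtain

$$(z,D\phi)=\bar z\cdot D\phi. \tag{13}$$

If $u$ is bounded below and has zero trace, we may take $\phi=u$. Then $(z,Du)=|Du|$ is equivalent to (7), and hence to (3). This proves (c) and completes the proof of the Theorem. ∎

## 6. General gradient terms

Let $0\le f\in L^{N,\infty}(\Omega)$. Let $g:[0,\infty)\to[0,\infty)$ be continuous, positive a.e. and not integrable. Then $G(s)=\int_0^sg$ is a homeomorphism of $[0,\infty)$. Consider

$$-\operatorname{div}\frac{Dv}{|Dv|}+g(v)|Dv|=f\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega .$$

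In this generality $v$ need not belong to $BV$. The problem is then read through $G(v)$, with $g(v)|Dv|$ meaning $|DG(v)|$, and it says that $G(v)$ solves (1) [LS1, Definition 7.2]. Its unique solution is therefore $v=G^{-1}(u)$, which is [LS1, Theorem 7.3]. The following statement contains [LS1, Theorems 6.4, 6.5 and 7.1].

**Corollary.** *Suppose also that $g\ge c>0$ on some interval $[s_0,\infty)$. Then there is exactly one nonnegative $v\in BV(\Omega)$, with no jumps and zero trace, such that*

$$\operatorname{div}z=g(v)|Dv|-f,\qquad(z,Dv)=|Dv|$$

*for some field $z$ with $|z|\le1$ whose divergence is a finite measure.*

*Proof.* Suppose first that $v\ge0$ and $u=G(v)$ both belong to $BV(\Omega)$. The identity $T_{G(k)}u=G(T_kv)$ shows that $u$ has no jumps and zero trace if and only if the same is true of $v$. In that case the chain rule gives $Du=g(v)Dv$. Since $\{g=0\}$ is a null set, $g(v)>0$ $|Dv|$-a.e. So $Du$ and $Dv$ have the same null sets and the same direction. By (13) and (7), $v$ has the stated properties if and only if $u$ solves (1). It remains to check membership in $BV$ in each direction.

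If $v$ has the stated properties, then $g(v)|Dv|$ is a finite measure. The functions $G(T_kv)$ have zero trace, so they are bounded in $BV$. Hence $G(v)\in BV(\Omega)$.

Conversely, let $u\ge0$ solve (1) and put $v=G^{-1}(u)$. Then $v\le s_0+u/c$, so $v\in L^1$. For $t\ge0$, test (6) with $\min\{1,(u-t)_+/\delta\}$ and let $\delta\to0$. This gives the perimeter bound $P(\{u>t\};\Omega)\le\|f\|_1$. By the coarea formula,

$$\int|Dv|=\int_0^\infty P(\{u>G(s)\};\Omega)\,ds\le s_0\|f\|_1+\frac1c\int|Du|<\infty .\qquad∎$$
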